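# Kriging versus Cokriging: An Infill Criterion for Arbitrary Secondary Designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cokriging predicts one spatial variable from measurements on several. Its error never exceeds that of kriging, yet the observed improvement is often negligible. Zhang and Cai (2015) asked when this happens and worked out special cases. We give a necessary and sufficient condition under infill asymptotics for noise-free data with a quasi-uniform primary design. The dimension, the smoothness parameters, the number of variables and the secondary designs are arbitrary. A secondary variable falls into one of three classes according to the tail of its cross-spectrum. In the first class it never helps. In the second it helps only through sites away from the primary sites or, when the field is differentiable, through clustered sites. In the third it helps whenever it is sampled at the primary resolution on a positive fraction of the domain, even at the primary sites themselves. We also bound the attainable gain, and the bound is sharp for multivariate Matérn models.

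***Key words:*** Autokrigeability; Coherence; Cokriging; Infill asymptotics; Multivariate Matérn model; Spatial misalignment.

## I. Introduction

Spatial surveys commonly record several variables when only one of them is to be mapped. As an example, a soil contaminant may be assayed at some sites, while cheaper measurements of related quantities are taken at the same or at other sites. Kriging uses the assays alone, whereas cokriging uses all the data. The latter requires a cross-covariance model and a larger linear system, so one would like to know beforehand whether it will reduce the prediction error.

The classical answer concerns exact equality. If all variables are observed at the same sites and the cross-covariances are proportional to the primary covariance, then the two predictors coincide. This property is called autokrigeability (see, e.g., Wackernagel, 2003; Subramanyam and Pandalai, 2004), and it reappears in multi-task learning (Bonilla et al., 2008). It says little about models that are not exactly proportional, or about misaligned data.

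In their discussion of Genton and Kleiber (2015), Zhang and Cai (2015) asked when cokriging fails to outperform kriging and pointed to the lack of theory. They computed the limiting efficiency for a bivariate exponential model on two nested grids on the line. Kleiber (2017) related prediction from completely observed fields to spectral coherence. Chen et al. (2026) study how the geometry of misaligned designs affects the benefit of joint modeling. The infill theory of Stein (1999), Kirchner and Bolin (2022) and Bachoc et al. (2022) addresses a different comparison, between two covariance models applied to the same data. To our knowledge, no necessary and sufficient condition for the asymptotic efficiency of kriging relative to cokriging has been available.

This article supplies one. We obtain: (i) a criterion that covers every sequence of secondary designs; (ii) a proof that collocated secondary data yield a non-vanishing gain for parsimonious Matérn models with unequal smoothness; and (iii) the largest gain that any secondary design can deliver for such models. The proofs use Stein's (1999) principle that low frequencies matter little for interpolation, together with polynomial reproduction and sampling inequalities from scattered data approximation (Narcowich et al., 2005; Wendland, 2005).

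Section II sets out the model and the designs. The results are stated in Section III and applied to standard models in Section IV. Section V discusses their scope, and the proofs are in Appendix S.1.

## II. Multivariate spatial prediction

### II.1 The spectral model

Let $(Z_0,Z_1,\ldots,Z_q)$ be a real, zero-mean, second-order stationary process on $\mathbb R^d$ with

$$\operatorname{Cov}\{Z_j(x),Z_k(y)\}=\int e^{i\omega^\top(x-y)}f_{jk}(\omega)\,d\omega .$$

We call $Z_0$ the primary variable and the others secondary. Write $F=(f_{jk})$. Given smoothness parameters $\nu_j>0$, put $s_j=\nu_j+d/2$ and $\Lambda(\omega)=\operatorname{diag}\{(1+|\omega|^2)^{-s_j}\}$. We assume:

**(A1)** For some $\kappa>0$ and all $\omega$, $\kappa\Lambda(\omega)\preceq F(\omega)\preceq\kappa^{-1}\Lambda(\omega)$.

**(A2)** As $t\to\infty$, $t^{s_j+s_k}f_{jk}(t\theta)\to c_{jk}(\theta)$ uniformly over unit vectors $\theta$, with $c_{jk}$ continuous.

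The first condition keeps the variables away from perfect coherence. The second allows anisotropy and asymmetric cross-covariances. The high-frequency regression of $Z_j$ on $Z_0$ is

$$m_j(\omega)=|\omega|^{\nu_0-\nu_j}\,\frac{c_{j0}(\omega/|\omega|)}{c_{00}(\omega/|\omega|)} .$$

We call $Z_j$ *incoherent* if $m_j\equiv0$, *proportional* if $m_j$ is a nonzero constant, and *non-proportional* otherwise. In the proportional case the constant is real and $\nu_j=\nu_0$.

### II.2 Designs and relative efficiency

Let $D$ be a bounded Lipschitz domain. At stage $n$ we observe $Z_0$ on a finite set $A_n\subset D$ and each $Z_j$, $j\ge1$, on a finite set $B_{jn}\subset D$. The primary design is quasi-uniform:

**(A3)** There are $h=h_n\to0$ and a constant $L$ such that distinct sites of $A_n$ are at least $4h$ apart and every point of $D$ is within $Lh$ of $A_n$.

No condition is placed on the $B_{jn}$. Let $\sigma_K^2(x)$ and $\sigma_C^2(x)$ be the mean squared errors of the best linear predictors of $Z_0(x)$ from the primary data and from all the data, respectively. The efficiency of kriging is

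$$\mathcal R_n=\frac{\int_D\sigma_C^2(x)\,dx}{\int_D\sigma_K^2(x)\,dx}\le1 .$$

### II.3 Redundant sites

Let $0<\varepsilon\le1/2$. Whether a site $b\in B_{jn}$ is *$\varepsilon$-redundant* is determined by the following table.

| Class of $Z_j$ | The site $b$ is $\varepsilon$-redundant |
|---|---|
| incoherent | always |
| proportional, $\nu_0\le1$ | if $\operatorname{dist}(b,A_n)<\varepsilon h$ |
| proportional, $\nu_0>1$ | if $\operatorname{dist}(b,A_n)<\varepsilon h$ and every other site of $B_{jn}$ is farther than $h$ from $b$ |
| non-proportional | never |

Let $V_{jn}(\varepsilon)$ be the volume of the union of the balls of radius $h$ centered at the sites of $B_{jn}$ that are not $\varepsilon$-redundant.

## III. On asymptotic efficiency: Large-sample comparison of kriging and cokriging

We assume (A1)–(A3) throughout. The main result says that cokriging improves on kriging exactly when non-redundant sites cover a non-vanishing part of the domain.

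**Theorem III.1** [Theorems S.4 and S.5]. *We have $\mathcal R_n\to1$ if and only if $V_{jn}(\varepsilon)\to0$ for every $j\ge1$ and every $\varepsilon\in(0,1/2]$. If $\liminf_nV_{jn}(\varepsilon)>0$ for some $j$ and $\varepsilon$, then $\limsup_n\mathcal R_n<1$.*

In particular, secondary samples of size $o(|A_n|)$ never help. When $B_{jn}=A_n$, all sites of a proportional variable are redundant, while $V_{jn}$ stays bounded away from zero for a non-proportional one. This gives the asymptotic form of autokrigeability.

**Corollary III.2.** *Let $B_{jn}=A_n$ for all $j$. If no secondary variable is non-proportional, then $\mathcal R_n\to1$. Otherwise $\limsup_n\mathcal R_n<1$.*

Next, we consider the size of the gain. With $S=\{1,\ldots,q\}$, the squared multiple coherence is $\rho^2(\omega)=F_{0S}F_{SS}^{-1}F_{S0}/f_{00}$. By (A1) and (A2) it has a limit in each direction as $|\omega|\to\infty$. Let $\rho_-^2$ and $\rho_+^2$ be the smallest and the largest of these limits.

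**Theorem III.3.** *For all secondary designs, $\liminf_n\mathcal R_n\ge1-\rho_+^2$. If every $B_{jn}$ has fill distance $o(h)$ in $D$, then $\limsup_n\mathcal R_n\le1-\rho_-^2$.*

## IV. Examples

### IV.1 The multivariate Matérn model

The model of Gneiting et al. (2010) has

$$f_{jk}(\omega)=\frac{\tau_{jk}}{(a_{jk}^2+|\omega|^2)^{\nu_{jk}+d/2}},\qquad \nu_{jj}=\nu_j .$$

Validity requires $2\nu_{jk}\ge\nu_j+\nu_k$ whenever $\tau_{jk}\ne0$, so (A2) holds. Condition (A1) asks that the matrix of coherences be uniformly positive definite.

The variable $Z_j$ is incoherent if $\tau_{0j}=0$ or $2\nu_{0j}>\nu_0+\nu_j$. Otherwise it is proportional if $\nu_j=\nu_0$ and non-proportional if $\nu_j\ne\nu_0$. The range parameters do not affect the classification.

The parsimonious model sets $2\nu_{0j}=\nu_0+\nu_j$. There, any difference in smoothness between correlated variables makes collocated cokriging strictly better in the limit. Moreover $\rho_-^2=\rho_+^2$ for every Matérn model, so Theorem III.3 identifies the largest attainable gain.

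### IV.2 Linear models of coregionalization

Let $Z_j=\sum_k\lambda_{jk}W_k$, where the loading matrix has rank $q+1$ and the $W_k$ are independent Matérn fields of common smoothness. If the factors are isotropic, every $m_j$ is constant. Collocated data then give no asymptotic gain, whatever the ranges.

Now take two variables and two factors with different geometric anisotropies, both loading on $Z_0$. Then $m_1$ is an average of the distinct ratios $\lambda_{1k}/\lambda_{0k}$, with weights that depend on the direction. Hence collocated data do give a gain.

### IV.3 Shifted and paired sites

Let $q=1$, let $Z_1$ be proportional, and let $A_n'$ consist of the sites in $D$ obtained by shifting $A_n$ a distance $\delta_nh$, where $0<\delta_n\le1$. For $B_{1n}=A_n'$, kriging is asymptotically efficient exactly when $\delta_n\to0$. For $B_{1n}=A_n\cup A_n'$ with $\delta_n\to0$, it is efficient exactly when $\nu_0\le1$. Above this threshold the pairs reveal derivatives of $Z_1$.

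## V. Summary and Discussion

We have characterized the models and secondary designs for which cokriging reduces the integrated prediction error to first order. The answer depends on the tail of the cross-spectrum and on the geometry of the sites at the scale of the primary mesh.

The results assume known means and covariances, no measurement error, coherence bounded away from one and a quasi-uniform primary design. Two extensions seem most useful. The first is to allow a nugget, which changes the relevant scale from the mesh to a smoothing bandwidth. The second is to allow coherence tending to one, as occurs when one rough factor dominates every variable. Also, the strict gap in Theorem III.1 comes from a compactness argument, and an explicit value would be of interest for sampling design.

## References

Adams, D. R. and Hedberg, L. I. (1996). *Function Spaces and Potential Theory*. Springer.

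Bachoc, F., Porcu, E., Bevilacqua, M., Furrer, R. and Faouzi, T. (2022). Asymptotically equivalent prediction in multivariate geostatistics. *Bernoulli* 28, 2518–2545.

Bonilla, E. V., Chai, K. M. A. and Williams, C. K. I. (2008). Multi-task Gaussian process prediction. *Advances in Neural Information Processing Systems* 20.

Chen, Z., Fan, J. and Wang, K. (2026). When is multivariate kriging worthwhile? Design geometry, parameter sharing and response coupling under heterotopic sampling. arXiv:2607.06832.

Genton, M. G. and Kleiber, W. (2015). Cross-covariance functions for multivariate geostatistics. *Statistical Science* 30, 147–163.

Gneiting, T., Kleiber, W. and Schlather, M. (2010). Matérn cross-covariance functions for multivariate random fields. *Journal of the American Statistical Association* 105, 1167–1177.

Kirchner, K. and Bolin, D. (2022). Necessary and sufficient conditions for asymptotically optimal linear prediction of random fields on compact metric spaces. *Annals of Statistics* 50, 1038–1065.

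Kleiber, W. (2017). Coherence for multivariate random fields. *Statistica Sinica* 27, 1675–1697.

Narcowich, F. J., Ward, J. D. and Wendland, H. (2005). Sobolev bounds on functions with scattered zeros, with applications to radial basis function surface fitting. *Mathematics of Computation* 74, 743–763.

Stein, M. L. (1999). *Interpolation of Spatial Data*. Springer.

Subramanyam, A. and Pandalai, H. S. (2004). On the equivalence of the cokriging and kriging systems. *Mathematical Geology* 36, 507–523.

Triebel, H. (1992). *Theory of Function Spaces II*. Birkhäuser.

Wackernagel, H. (2003). *Multivariate Geostatistics*, 3rd ed. Springer.

Wendland, H. (2005). *Scattered Data Approximation*. Cambridge University Press.

Zhang, H. and Cai, W. (2015). When doesn't cokriging outperform kriging? *Statistical Science* 30, 176–180.

## S.1 Technical details and proofs of results in Section III

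We first rescale. Replace $Z_j(x)$ by $h^{-\nu_j}Z_j(hx)$, the domain by $\Omega=D/h$, and the designs by $A=A_n/h$ and $B_j=B_{jn}/h$. This leaves $\mathcal R_n$ unchanged. The new spectral densities, still denoted by $f_{jk}$, satisfy

$$f_{jj}\asymp(h^2+|\omega|^2)^{-s_j},\qquad F\succeq\kappa^2\operatorname{diag}(F),\qquad |\omega|^{s_j+s_k}f_{jk}(\omega)-c_{jk}(\omega/|\omega|)\to0, \tag{S.1}$$

with uniform convergence on $|\omega|\ge1/K$ for each $K\ge1$. Below, $n$ is large and the constants $c,C$ do not depend on $n$. We have $|A|\le C|\Omega|$. The layer of width $h^{-1/2}$ around $\partial\Omega$ has volume $o(|\Omega|)$ and contains $o(|\Omega|)$ sites of $A$.

Let $\mathcal H$ be the closed span of all the variables, with $\|W\|^2=\operatorname{Var}W$, and let $\mathcal H_j$ be the closed span of $Z_j$. Each $W\in\mathcal H_j$ has a *symbol* $\varphi\in L^2(f_{jj})$ such that

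$$\operatorname{Cov}\{W,Z_k(y)\}=\int\varphi f_{jk}\,e^{-i\omega^\top y}d\omega .$$

For $g(y)=\int\hat g\,e^{-i\omega^\top y}d\omega$, put $\|g\|_j^2=\int|\hat g|^2/f_{jj}$. Then $\|g\|_j\le C\|g\|_{H^{s_j}}$, where $H^t$ is the Sobolev space on $\mathbb R^d$.

The map $W\mapsto\operatorname{Cov}\{W,Z_j(\cdot)\}$ is an isometry of $\mathcal H_j$ onto the real functions of finite norm. Hence, if $\Pi_j$ projects onto the span of $Z_j(B_j)$, then for every $W\in\mathcal H$,

$$\|\Pi_jW\|=\min\big\{\|w\|_j:\ w=\operatorname{Cov}\{W,Z_j(\cdot)\}\text{ on }B_j\big\}. \tag{S.2}$$

Let $P_A$ project onto the span of $Z_0(A)$, and let $e(x)=Z_0(x)-P_AZ_0(x)$ be the kriging error. The superscripts lo, mid and hi denote the parts of a variable or function with frequencies $|\omega|<1/K$, $1/K\le|\omega|\le K$ and $|\omega|>K$. These operations are orthogonal projections.

Fix an integer $N\ge\max_js_j+d+2$. Fix also a smooth function $\psi_0$ that equals 1 on the closed unit ball and is supported in the open ball of radius 2.

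The first lemma collects standard tools (Triebel, 1992; Wendland, 2005).

**Lemma S.1.**

*(a) Let $z$ range over a 1-separated set, let $\chi\in C_c^\infty$ and let $t\ge0$. Then*

$$\sum_z\|\chi(\cdot-z)g\|_{H^t}^2\le C\|g\|_{H^t}^2,\qquad\Big\|\sum_z\chi(\cdot-z)g_z\Big\|_{H^t}^2\le C\sum_z\|g_z\|_{H^t}^2 .$$

*If $g^\flat$ is the part of $g$ with $|\omega|\le1$ and $g^\sharp=g-g^\flat$, then*

$$\sum_z\sup_{|y-z|\le R}\big\{|g^\sharp(y)|^2+|\nabla^{N+1}g^\flat(y)|^2\big\}\le C_R\|g\|_j^2. \tag{S.3}$$

*When $\nu_j>1$, the term $|\nabla g^\sharp(y)|^2$ may be added inside the braces.*

*(b) For $y$ within distance 2 of $\Omega$ and $|\alpha|\le N$, there are weights $\pi_a$, supported on the sites of $A$ within distance $C$ of $y$, such that $\sum_a|\pi_a|\le C$ and $\partial^\alpha p(y)=\sum_a\pi_ap(a)$ for all polynomials $p$ of degree at most $N$.*

*(c) If $\mu(\omega)\asymp|\omega|^{-s_j}$, then the functions $\mu|\omega|^{2N}\hat\xi$ with $\xi\in C_c^\infty$ are dense in $L^2$.*

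*Proof.* The first two bounds in (a) follow from Leibniz's rule for integer $t$, and by interpolation in general. By (S.1), $\|g^\sharp\|_{H^{s_j}}+\|\nabla^{N+1}g^\flat\|_{H^d}\le C\|g\|_j$. The Sobolev embedding then gives (S.3).

For (b), the interior cone condition provides a ball in $\Omega$, of any fixed large radius $r$, within distance $Cr$ of $y$. Each point of this ball is within $2L$ of a site of $A$ in the ball. Markov's inequality gives $\sup|\nabla p|\le N^2r^{-1}\sup|p|$ on the ball. For large $r$, $\sup|p|$ is therefore at most twice the maximum of $|p|$ over those sites. Thus $|\partial^\alpha p(y)|$ is at most $C$ times that maximum, and the Hahn–Banach theorem yields the weights.

For (c), if $\zeta$ is orthogonal to all these functions, then the tempered function $\bar\zeta\mu|\omega|^{2N}$ annihilates every $\hat\xi$. Hence $\zeta=0$. ∎

Define $T:\mathcal H\to L^2(\Omega)$ by $(TW)(x)=\operatorname{Cov}\{W,e(x)\}$.

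**Lemma S.2.**

*(i) We have $\sigma_K^2\le C$ on $\Omega$ and $\int_\Omega\sigma_K^2\ge c|\Omega|$.*

*(ii) We have $\|T\|\le C$, and every bounded operator $M$ on $\mathcal H$ satisfies*

$$\int_\Omega\|Me(x)\|^2dx\le C\int_\Omega\|MZ_0(y)\|^2dy+C\sum_{a\in A}\|MZ_0(a)\|^2 .$$

*(iii) We have $\int_\Omega\{\|e^{\rm lo}(x)\|^2+\|e^{\rm hi}(x)\|^2\}dx\le\gamma_K|\Omega|$, where $\gamma_K=C(K^{-d}+K^{-2\nu_0})$.*

*(iv) For $y$ within distance 2 of $\Omega$ and $|\alpha|\le N$, the $L^2(\Omega)$ norms of $T\partial^\alpha Z_j^{\rm mid}(y)$ and $T\partial^\alpha(Z_0^{\rm lo}+Z_0^{\rm mid})(y)$ are at most $C_K$.*

*Proof.* (i) Take the weights of Lemma S.1(b) with $\alpha=0$. By Taylor's theorem, the symbol of $Z_0(y)-\sum\pi_aZ_0(a)$ is bounded by $C\min(1,|\omega|^{N+1})$. This gives the upper bound.

If $\operatorname{dist}(x,A)\ge1$, let $U\in\mathcal H_0$ correspond to the function $\psi_0\{2(\cdot-x)\}$, which vanishes on $A$. Then $\operatorname{Cov}\{U,e(x)\}=1$ and $\|U\|\le C$, so $\sigma_K^2(x)\ge c$. Since $A$ is 4-separated, such points $x$ fill a fraction at least $1-2^{-d}-o(1)$ of $\Omega$.

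(ii) For $y\in\Omega$ and the same weights,

$$|g(y)|\le|g^\sharp(y)|+\Big|g^\flat(y)-\sum\pi_ag^\flat(a)\Big|+\sum|\pi_a|\{|g(a)|+|g^\sharp(a)|\}.$$

Taylor's theorem and (S.3) give the sampling inequality

$$\|g\|_{L^2(\Omega)}^2\le C\|g\|_0^2+C\sum_{a\in A}g(a)^2. \tag{S.4}$$

Let $g=\operatorname{Cov}\{W,Z_0(\cdot)\}$, and let $Ig$ be its interpolant on $A$ of least norm $\|\cdot\|_0$. Then $TW=g-Ig$ on $\Omega$. This difference vanishes on $A$ and has norm at most $\|g\|_0$. Thus $\|TW\|\le C\|g\|_0\le C\|W\|$.

Comparison with $\sum_ag(a)\psi_0(\cdot-a)$ shows that $\|Ig\|_0^2\le C\sum_ag(a)^2$. Applying (S.4) to $Ig$, we obtain

$$\|TW\|^2\le C\|g\|^2_{L^2(\Omega)}+C\sum_ag(a)^2 .$$

Now take $W=M^*W_k$ and sum over an orthonormal basis $(W_k)$ of $\mathcal H$.

(iii) The high-frequency bound follows from (ii), because $\operatorname{Var}Z_0^{\rm hi}(y)\le CK^{-2\nu_0}$.

For low frequencies, let $\chi\in C_c^\infty$ equal 1 on $D$, and put $\chi_h(y)=\chi(hy)$. The functions $g$ and $\chi_hg$ agree on $\Omega$, so $\|TW\|\le C\|\chi_hg\|_0$. Summing over an orthonormal basis of the low-frequency subspace gives

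$$\int_\Omega\|e^{\rm lo}(x)\|^2dx\le C\int_{|\omega|<1/K}f_{00}(\omega)\,\|\chi_he^{i\omega^\top\cdot}\|_0^2\,d\omega .$$

The inequality $h^2+|\omega+\eta|^2\le2(h^2+|\omega|^2)(1+|\eta|^2/h^2)$ shows that the integrand is at most $Ch^{-d}$. The integral is therefore at most $CK^{-d}|\Omega|$.

(iv) The first variable has variance at most $C_K$. From the second we may subtract $\sum\pi_aZ_0(a)$, which $T$ annihilates, using the weights for $\alpha$. The resulting symbol is bounded by $C_K\min(1,|\omega|^{N+1})$, so its variance is also at most $C_K$. Apply (ii). ∎

The next lemma separates the secondary variables. Put $G_j=\int_\Omega\|\Pi_je(x)\|^2dx$.

**Lemma S.3.** *We have $\max_{j\ge1}G_j\le\int_\Omega(\sigma_K^2-\sigma_C^2)\le C\sum_{j\ge1}G_j$.*

*Proof.* Let $\Pi$ project onto the span of all the data. Then $\sigma_K^2-\sigma_C^2=\|\Pi e\|^2$, which gives the first inequality.

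Write $\Pi e=\sum_{j\ge0}W_j$, with $W_j$ in the span of the data on $Z_j$. By (S.1), $\sum\|W_j\|^2\le\kappa^{-2}\|\Pi e\|^2$. Since $e$ is orthogonal to $W_0$,

$$\|\Pi e\|^2=\sum_{j\ge1}\operatorname{Cov}(\Pi_je,W_j)\le\kappa^{-1}\|\Pi e\|\Big(\sum_{j\ge1}\|\Pi_je\|^2\Big)^{1/2}. \qquad ∎$$

By Lemmas S.2(i) and S.3, Theorem III.1 reduces to the following two results.

**Theorem S.4.** *If $V_{jn}(\varepsilon)\to0$ for every $\varepsilon$, then $G_j=o(|\Omega|)$.*

*Proof.* For $x\in\Omega$, write $u=\operatorname{Cov}\{e(x),Z_j(\cdot)\}$ and $g=\operatorname{Cov}\{e(x),Z_0(\cdot)\}$. By (S.2), it suffices to construct functions of small average norm that agree with $u$ on $B_j$.

Let $E$ be the 1-neighborhood of the sites that are not $\varepsilon$-redundant. Then $|E|=o(|\Omega|)$ for each fixed $\varepsilon$. Mollifying an indicator gives a function $\chi$ that equals 1 at these sites, is supported in $E$, and has derivatives bounded uniformly in $n$.

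*Non-proportional case.* Here $\chi=1$ on $B_j$. Take $w=u^{\rm lo}+u^{\rm hi}+\chi u^{\rm mid}$. We have $\|u^{\rm lo}+u^{\rm hi}\|_j\le\|e^{\rm lo}+e^{\rm hi}\|$. By Lemma S.2(iv), $\int_\Omega\|\chi u^{\rm mid}\|_{H^N}^2dx\le C_K|E|$. Thus $\limsup G_j/|\Omega|\le C\gamma_K$, and we let $K\to\infty$.

*Incoherent case.* Suppose, more generally, that $m_j\equiv\beta$. The ratio $|f_{0j}-\beta f_{00}|^2/(f_{00}f_{jj})$ is bounded and tends to zero uniformly on $|\omega|\ge1/K$. Hence

$$\|u-\beta g\|_j^2\le C\|e^{\rm lo}(x)\|^2+o(1)\|e(x)\|^2 .$$

By Lemma S.2(i) and (iii), it follows that

$$\int_\Omega\|u-\beta g\|_j^2\,dx=o(|\Omega|). \tag{S.5}$$

For $\beta=0$ this finishes the proof.

*Proportional case.* Write $s=s_0=s_j$. In view of (S.5), we need only find $w$ of small $H^s$ norm with $w=g$ on $B_j$. Recall that $g$ vanishes on $A$. Split $g=v+r$ with $r=g^{\rm hi}$. By Lemma S.1(a),

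$$\sum_{a\in A}r(a)^2\le C\|r\|_{H^s}^2\le C\|e^{\rm hi}(x)\|^2 .$$

Fix $\eta\in(0,1/2)$. We construct a local correction $w_a$ for each $a\in A$.

Suppose first that $\nu_0\le1$. We use a standard capacity argument (see Adams and Hedberg, 1996). For $t\le1/2$, the functions $y_i\psi_0(y/t)$ have $H^s$ norm at most $Ct^{1-\nu_0}\le C$. They tend to zero in $L^2$ as $t\to0$, hence weakly in $H^s$. By Mazur's lemma, some finite convex combination $\psi$ of the functions $\psi_0(\cdot/t)$ satisfies $\|y_i\psi\|_{H^s}\le\eta$ for all $i$. Choose $\varepsilon$ so that $\psi=1$ on the ball of radius $\varepsilon$, and set

$$w_a=\{v-v(a)\}\psi(\cdot-a)-r(a)\psi_0(\cdot-a).$$

If instead $\nu_0>1$, take $\varepsilon=\eta$. At most one redundant site $b$ lies within $\varepsilon$ of $a$. Set $w_a=\{v(b)-v(a)-r(a)\}\psi_0(\cdot-a)$ if there is one, and $w_a=0$ otherwise.

In both cases $w'=r+\sum_aw_a$ satisfies $w'(b)=g(b)-g(a)=g(b)$ at every redundant site $b$, where $a$ is the nearest primary site. Moreover,

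$$\|w_a\|_{H^s}\le C\eta\|v\|_{H^N(\{|y-a|<2\})}+C|r(a)| .$$

For $\nu_0>1$ this follows from the mean value theorem and the Sobolev embedding. For $\nu_0\le1$, write $v-v(a)=\sum_i(y-a)_iv_i$ with $v_i(y)=\int_0^1\partial_iv\{a+t(y-a)\}dt$. The $C^{\lceil s\rceil}$ norm of $\psi_0(\cdot-a)v_i$ bounds its norm as a multiplier on $H^s$. By our choice of $N$, this is at most $C\|v\|_{H^N(\{|y-a|<2\})}$.

Lemmas S.1(a) and S.2(iii)–(iv) now give

$$\int_\Omega\|w'\|_{H^s}^2dx\le(C\gamma_K+C_K\eta^2)|\Omega| .$$

Finally, $w=(1-\chi)w'+\chi r+\chi v$ equals $g$ on all of $B_j$, and $\int_\Omega\|\chi v\|_{H^N}^2dx\le C_K|E|$ by Lemma S.2(iv). Therefore $\limsup G_j/|\Omega|\le C\gamma_K+C_K\eta^2$. Let $\eta\to0$ and then $K\to\infty$. ∎

**Theorem S.5.** *If $V_{jn}(\varepsilon)$ is bounded away from zero along a subsequence, then so is $G_j/|\Omega|$, apart from finitely many terms.*

*Proof.* The hypothesis implies that $Z_j$ is not incoherent. We build many local contrasts of the secondary data and show that each is correlated with the kriging error.

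*Step 1: local contrasts.* A maximal 8-separated set $B'$ of non-redundant sites has at least $c|\Omega|$ elements. Attach to $b\in B'$ the functional $\ell_b(g)=g(b)$, with one exception. If $Z_j$ is proportional and $\operatorname{dist}(b,A)<\varepsilon$, then $\nu_0>1$ and another site $b'\in B_j$ satisfies $|b'-b|\le1$. In that case take $\ell_b(g)=\{g(b')-g(b)\}/|b'-b|$.

Let $J$ be the dimension of the space of polynomials of degree at most $N$. Partition $\mathbb R^d$ into cubes of side $R$. Those containing at most $J$ points of $B'$ account for at most $2J|\Omega|/R^d$ points, and no cube contains more than $CR^d$ points. Hence, for a fixed large $R$, at least $c|\Omega|$ cubes $Q$ contain more than $J$ points and lie in $\Omega$ at distance at least $h^{-1/2}$ from its boundary.

In each such cube choose $b_0,\ldots,b_J\in B'$ and a unit vector $(t_i)$ such that $\lambda_Q=\sum_it_i\ell_{b_i}$ annihilates these polynomials. Put $W_Q=\lambda_Q(Z_j)$. Taylor's theorem and (S.3) give

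$$\sum_Q\lambda_Q(g)^2\le C\|g\|_j^2 .$$

In particular $\|W_Q\|\le C$. Taking $g=\operatorname{Cov}\{\Pi_je(x),Z_j(\cdot)\}$ and integrating over $x$ yields $G_j\ge c\sum_Q\|TW_Q\|^2$. It remains to bound $\|TW_Q\|$ away from zero, uniformly in $Q$ and large $n$.

*Step 2: a limiting identity.* Suppose that $\|TW_n\|\to0$ along a sequence of such contrasts $W_n=\lambda_n(Z_j)$. Translate their cubes to a fixed one, so that $\Omega$ eventually contains every bounded set. Pass to a subsequence along which each functional keeps its form, and the coefficients, the sites and the directions $(b'-b)/|b'-b|$ converge. The symbols $\varphi_n$ of $W_n$ then converge pointwise to some $\varphi$, and

$$|\varphi_n|\le C\min(|\omega|^{N+1},1+|\omega|).$$

Let $w_n=\operatorname{Cov}\{W_n-P_AW_n,Z_0(\cdot)\}$. It equals $TW_n$ on $\Omega$, so it tends to zero locally in $L^2$. The functions $\zeta_n=\hat w_nf_{00}^{-1/2}$ are bounded in $L^2$. We claim that they tend to zero weakly.

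For $\xi\in C_c^\infty$ we have $\int w_n\Delta^N\bar\xi\to0$. Equivalently, the inner product of $\zeta_n$ with $f_{00}^{1/2}|\omega|^{2N}\hat\xi$ tends to zero. By (S.1) and dominated convergence, the latter functions converge in $L^2$ to $c_{00}^{1/2}|\omega|^{2N-s_0}\hat\xi$. Lemma S.1(c) proves the claim.

Now let $g_n$ be real functions that vanish on $A$ and converge to $g$ in $C_c^\infty$. The variable $U_n\in\mathcal H_0$ with symbol $\hat g_n/f_{00}$ is orthogonal to the primary data. Thus $\operatorname{Cov}(W_n,U_n)=\operatorname{Cov}(W_n-P_AW_n,U_n)$, that is,

$$\int\varphi_n\frac{f_{j0}}{f_{00}}\,\overline{\hat g_n}=\int\zeta_n\,f_{00}^{-1/2}\,\overline{\hat g_n}.$$

The right side tends to zero, because $f_{00}^{-1/2}\hat g_n$ converges in $L^2$. On the left we use $|f_{j0}/f_{00}|\le C|\omega|^{-s_j}(1+|\omega|)^{s_0}$ and dominated convergence. We conclude that

$$\int\varphi\,m_j\,\overline{\hat g}=0. \tag{S.6}$$

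Choose $i$ such that the coefficient $t_i$ has a nonzero limit. In the remaining steps we pass to further subsequences as needed.

*Step 3: the proportional case.* Since $m_j$ is a nonzero constant, (S.6) says that $\lambda_n(g_n)\to0$. If $\ell_{b_i}$ is an evaluation, take $g_n=\psi_0\{2(\cdot-b_i)/\varepsilon\}$. Otherwise let $a$ be the primary site nearest to $b_i$, let $\theta=(b_i'-b_i)/|b_i'-b_i|$, and take

$$g_n(y)=\theta^\top(y-a)\,\psi_0\{2(y-a)/3\}.$$

In either case $g_n$ vanishes on $A$ and $\ell_{b_i}(g_n)=1$. The other functionals vanish on $g_n$, because $B'$ is 8-separated. So $\lambda_n(g_n)=t_i$, a contradiction.

*Step 4: the non-proportional case.* All the functionals are evaluations. Thus $\varphi(\omega)=\sum_lt_le^{i\omega^\top b_l}$, where $t_l$ and $b_l$ now denote limits and the $b_l$ are distinct.

We may assume that the distance from the $i$th site to $A$ either tends to zero or stays bounded away from zero. Let $z_n$ be the nearest primary site in the first case, and the $i$th site itself in the second. Then $z_n\to b_i$.

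Let $g_0=\Delta^N\xi$, with $\xi\in C_c^\infty$ real and $g_0(0)=0$. For all small $\tau>0$, the functions $g_n=g_0\{(\cdot-z_n)/\tau\}$ vanish on $A$. Since $m_j$ is homogeneous, (S.6) becomes

$$\sum_lt_l\int e^{i\omega^\top(b_l-b_i)/\tau}\,m_j(\omega)\,\overline{\hat g_0(\omega)}\,d\omega=0 .$$

The function $m_j\overline{\hat g_0}$ is integrable. Letting $\tau\to0$, the Riemann–Lebesgue lemma removes the terms with $l\ne i$ and leaves $\int m_j\overline{\hat g_0}=0$.

So, on the space of functions $g_0=\Delta^N\xi$, the functional $\int m_j\overline{\hat g_0}$ vanishes whenever $g_0(0)=\int\overline{\hat g_0}$ does. It is therefore a constant multiple $\beta$ of the latter. This means that the tempered function $(m_j-\beta)|\omega|^{2N}$ annihilates every $\overline{\hat\xi}$. Hence $m_j\equiv\beta$, contrary to non-proportionality. ∎

**Proof of Theorem III.3.** Let $P_S$ project onto the closed span of all secondary variables at all locations. The residual $U=Z_0-P_SZ_0$ is stationary with spectral density $(1-\rho^2)f_{00}$, and $1-\rho^2\ge\kappa^2$ by (S.1).

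Applying $I-P_S$ to the cokriging error shows that $\sigma_C^2(x)$ is at least the kriging variance of $U(x)$ given $U(A)$. Let $\varphi_x$ be the symbol of that kriging error. Then $\int|\varphi_x|^2f_{00}\ge\sigma_K^2(x)$, so

$$\sigma_C^2(x)\ge\{1-\rho_+^2-o(1)\}\Big\{\sigma_K^2(x)-\int_{|\omega|<1/K}|\varphi_x|^2f_{00}\Big\}.$$

Lemma S.2(iii) uses only the order of the spectral density, so it applies to $U$. Integrating over $x$ and letting $K\to\infty$ proves the lower bound.

For the upper bound, let $\Pi_S$ project onto the span of the secondary data. Then $\Xi=P_S-\Pi_S$ is an orthogonal projection, and

$$\sigma_C^2\le\|e-P_Se\|^2+\|\Xi e\|^2,\qquad\|e-P_Se\|^2\le\{1-\rho_-^2+o(1)\}\sigma_K^2+\|e^{\rm lo}\|^2 .$$

By Lemma S.2(iii), it suffices to show that $\int_\Omega\|\Xi e^{\rm mid}\|^2=o(|\Omega|)$ for each fixed $K$. By Lemma S.2(ii), this follows if $\|\Xi Z_0^{\rm mid}(y)\|\to0$ uniformly over $y\in\Omega$ outside the boundary layer. On the layer itself this norm is at most $C_K$.

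Write $P_SZ_0^{\rm mid}(y)=\sum_{j\ge1}Y_j$, where $Y_j\in\mathcal H_j$. The symbol of $Y_j$ is $e^{i\omega^\top y}$ times the $j$th entry of $F_{0S}F_{SS}^{-1}$, restricted to the middle band. That entry converges uniformly on the band. By Lemma S.1(c), for each $\eta>0$ there are fixed real functions $\chi_j\in C_c^\infty$ such that, for large $n$,

$$\Big\|Y_j-\int\chi_j(z)Z_j(y+z)\,dz\Big\|\le\eta .$$

Let $\delta_n\to0$ be the fill distance of $B_j$ in $\Omega$. The upper bound in Lemma S.2(i) uses only the fill distance. Applied to $Z_j$ at scale $\delta_n$, it gives $\|(I-\Pi_j)Z_j(y')\|\le C\delta_n^{\nu_j}$ for $y'\in\Omega$. Consequently,

$$\|\Xi Z_0^{\rm mid}(y)\|\le\sum_{j\ge1}\|(I-\Pi_j)Y_j\|\le q\eta+o(1),$$

uniformly outside the boundary layer. Since $\eta$ is arbitrary, the proof is complete. ∎
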